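\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defe}[thm]{Definition}
\newenvironment{pf}[1]{\par\medskip\noindent\textbf{Proof of #1:}\\}{\hfill$\Box$\par\medskip}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\k{\mathfrak{k}}
\def\m{\mathfrak{m}}
\def\gm{\mathrm{g}}
\def\Ob{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\def\db{\bar\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Der}{Der}

\begin{document}
\title{Hyperk\"ahler manifolds associated with arbitrary affine coadjoint orbits of $L^*$-groups of compact type}
\author{Claude}
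\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the complexification $\Ob^\C$ of every affine coadjoint orbit $\Ob$ of a semi-simple $L^*$-group of compact type carries an invariant hyperk\"ahler structure, compatible with the Kirillov-Kostant-Souriau form and extending the K\"ahler structure of $\Ob$. Tumpach obtained this for Hermitian-symmetric orbits and left the general case open. No assumption is made on the spectrum of the derivation $D$ defining the orbit. The structure is unique among real-analytic ones with the natural symmetries. It is strong exactly when $D$ has closed range, and it is then complete and isomorphic to a hyperk\"ahler structure on the cotangent space $T'\Ob$. Otherwise $\Ob^\C$ is identified with a dense part of $T'\Ob$, and $T'\Ob$ itself carries no such structure. The construction also covers the complex orbits of normal derivations and of derivations in Jordan form. In contrast with the finite-dimensional case, it cannot cover all complex orbits: we exhibit a coadjoint orbit of $\mathrm{GL}_2$ with no invariant compatible hyperk\"ahler structure.
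\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a compact semi-simple Lie group. Using Nahm's equations, P.~B.~Kronheimer constructed hyperk\"ahler metrics on the regular semi-simple and on the nilpotent coadjoint orbits of $G^\C$ (\cite{Kro1}, \cite{Kro2}). O.~Biquard \cite{Biq} and A.~G.~Kovalev \cite{Kov} extended this to all coadjoint orbits of $G^\C$. In particular, the K\"ahler metric of any coadjoint orbit $\Ob$ of $G$ extends to a hyperk\"ahler metric on the complexified orbit $\Ob^\C$ and on the cotangent space $T'\Ob$. For Hermitian-symmetric $\Ob$, closed formulas were found by O.~Biquard and P.~Gauduchon (\cite{BG1}, \cite{BG3}).

In infinite dimension, the role of $G$ is played by an $L^*$-group of compact type, and the natural orbits are the affine ones. There is one such orbit $\Ob_D$ for each bounded derivation $D$ of the Lie algebra. A.~B.~Tumpach treated the restricted Grassmannian in \cite{Tum1} and all Hermitian-symmetric orbits in \cite{Tum3}. Her method, like that of Biquard and Gauduchon, rests on a metric property of the projection $\Ob^\C\to\Ob$ which is special to the symmetric case, and the case of a general orbit is stated in \cite{Tum3} as an open problem. The infinite-dimensional results listed in the recent account \cite{Tum4} still concern Hermitian-symmetric orbits, and we know of none beyond them.

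We solve this problem for every $D$. For the unitary group $\mathrm U_2$, the derivation is the commutator with a bounded skew-Hermitian operator. The symmetric case is that of two eigenvalues. The range of the derivation is closed when the spectrum is finite (see \cite{ALR}), which gives the restricted flag manifolds. In all other cases the K\"ahler metric of $\Ob_D$ is only a weak metric; this includes operators with continuous spectrum, and the ordinary orbits of all elements of infinite rank. Theorem~\ref{main} gives the hyperk\"ahler structure of $\Ob_D^\C$ in all these cases. Theorem~\ref{unique} characterizes it, and shows that it is the structure of \cite{Tum3} in the symmetric case. Theorem~\ref{complete} shows that it is complete as soon as it is strong. By Theorem~\ref{cot}, the corresponding statement for the cotangent space holds if and only if $D$ has closed range.

One may also ask for the full theorem of Biquard and Kovalev, that is, for all orbits of $G^\C$. Theorem~\ref{main} applies to a class of complex derivations which, in finite dimension, meets every orbit. Theorem~\ref{counter} shows that in infinite dimension some restriction is necessary. We do not determine the exact class of complex derivations for which the conclusion holds, and outside the symmetric case we have no closed formula for the metric.

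The scheme of the construction is Kronheimer's. It is a hyperk\"ahler quotient in the sense of \cite{HKLR}, identified with a complex quotient through S.~K.~Donaldson's splitting of Nahm's equations into a complex and a real equation and his convexity argument (\cite{Don1}, \cite{Don2}). Two tools of the finite-dimensional proofs are however unavailable: compactness and, when the range of $D$ is not closed, exponential decay. We replace them by working in $L^2$ and $L^1$ for the measure $(1+t)\,dt$, whose weight is that of the Littlewood-Paley identity on a half-plane. In these spaces the gauge Laplacian has an inverse with bounds depending neither on the connection nor on the Lie algebra.

Section~\ref{prel} fixes the notation. Section~\ref{nahm} studies Nahm's equations in the weighted spaces. The hyperk\"ahler structure is constructed in section~\ref{orbit}, and its uniqueness and completeness are proved in section~\ref{uc}. Section~\ref{cotsec} deals with the cotangent space and section~\ref{ce} with the counterexample. The linear estimate is proved in the Appendix.

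\section{Preliminaries}\label{prel}

Throughout, $\g$ is a separable semi-simple $L^*$-algebra of compact type, that is, a real Hilbert space with a continuous Lie bracket such that every $\ad x$ is skew-symmetric and the center is trivial. The basic example is the algebra $\mathfrak u_2$ of skew-Hermitian Hilbert-Schmidt operators. We denote by $\langle\cdot,\cdot\rangle$ the Hermitian extension of the scalar product to $\g^\C$, and by $(\cdot,\cdot)$ its $\C$-bilinear extension. Let $G^\C$ be the simply connected Lie group with Lie algebra $\g^\C$, and $G$ its connected subgroup with Lie algebra $\g$. The orbits below do not depend on this choice of covering.

By \cite{Nee1}, the map $(k,\xi)\mapsto ke^{i\xi}$ is a diffeomorphism from $G\times\g$ onto $G^\C$, and $\rho(ke^{i\xi}):=|\xi|$ is the distance to the origin in the symmetric space $G\backslash G^\C$. Hence $\rho(gg')\le\rho(g)+\rho(g')$ and $\rho(g^{-1})=\rho(g)$. A path $g(t)$ in $G^\C$ is called \emph{bounded} if $\rho(g(t))$ is bounded. A path with $\int|\dot gg^{-1}|<\infty$ converges, and is bounded.

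Let $\Der(\g)$ be the Lie algebra of bounded skew-symmetric derivations of $\g$; these describe the affine coadjoint actions of $G$ (see \cite{Nee2}). We compute in the complexification of $\g\rtimes\Der(\g)$, so that $[D,x]=Dx$. For $D\in\Der(\g)^\C$, the affine orbit is
$$\Ob_D^\C=\Ad(G^\C)D\subset D+\g^\C .$$
(In \cite{Tum3} it is translated by $-D$.) The stabilizer $Z$ of $D$ is a Lie subgroup with Lie algebra $\ker D$, and $\Ob^\C_D$ is given the structure of the complex Hilbert manifold $G^\C/Z$. Its tangent vectors at $y$ are the $X^u=[u,y]$, $u\in\g^\C$, and the Kirillov-Kostant-Souriau form is
$$\omega^\C(X^u,X^v)=([y,u],v).$$
This form is strongly non-degenerate if and only if $D$ has closed range.

Suppose that $D$ is \emph{real}, that is, $D\in\Der(\g)$. The orbit of compact type is $\Ob_D=\Ad(G)D=G/K$. Set $\k=\ker D\subset\g$ and $\m=\k^\perp$, and let $D=j|D|$ be the polar decomposition of $D$ on $\m$. Then $j^2=-1$. The K\"ahler structure of $\Ob_D$ is the invariant structure given at $D$ by
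$$jX^u=X^{ju},\qquad \gm_\Ob(X^u,X^v)=\langle|D|u,v\rangle,\qquad u,v\in\m .$$
For an irreducible symmetric orbit, $\omega^\C$ and $\gm_\Ob$ are those of \cite{Tum3} up to a common positive factor. Mostow's decomposition theorem for $L^*$-groups (\cite{Tum2}, Theorem~1.1) gives $G^\C=G\exp(i\m)\exp(i\k)$.

A \emph{hyperk\"ahler structure} on a Hilbert manifold consists of a smooth, possibly weak, Riemannian metric $\gm$ and of three smooth fields of bounded $\gm$-orthogonal operators $I_1$, $I_2$, $I_3=I_1I_2$ of square $-1$, such that the forms $\omega_k=\gm(I_k\cdot,\cdot)$ are closed. It is \emph{compatible} with a holomorphic symplectic form $\omega$ if $I_1$ is the given complex structure and $\omega_2+i\omega_3=\omega$. In that case $\gm=\omega_2(\cdot,I_2\cdot)$, so $\gm$ is strong if and only if $\omega$ is. A structure on $\Ob_D^\C$ \emph{extends the K\"ahler structure} of $\Ob_D$ if $(\gm,I_2)$ restricts to $(\gm_\Ob,j)$.

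Finally, let $L^p_w$ be the space of $L^p$ maps on $[0,\infty)$ for the measure $(1+t)\,dt$, with values in $\g$, $\g^\C$ or $\g^4$ according to the context. The spectral theorem gives the following fact, for a bounded self-adjoint operator $\Lambda$ with spectral subspace $\mathfrak n$ associated with $(0,\infty)$:
\begin{equation}\label{LP}
e^{-t\Lambda}a\in L^2_w\iff a\in\Lambda\mathfrak n,\qquad\text{and}\quad\int_0^\infty t\,|e^{-t\Lambda}\Lambda x|^2dt=\tfrac14|x|^2\quad(x\in\mathfrak n).
\end{equation}

\section{Nahm's equations with values in an $L^*$-algebra}\label{nahm}

The aim of this section is Theorem~\ref{KN}, which solves the real Nahm equation along each complex gauge orbit. For a quadruple $T=(T_0,\dots,T_3)$ of functions of $t\ge0$, set
$$\mu_1(T)=\dot T_1+[T_0,T_1]+[T_2,T_3],$$
and define $\mu_2$, $\mu_3$ by cyclic permutation of $1,2,3$. Nahm's equations are $\mu_1=\mu_2=\mu_3=0$. We fix a smooth bounded solution $B$ with values in $\Der(\g)^4$, and consider quadruples $T$ such that $T-B$ takes values in $\g^4$. Put $\nabla_0=\partial_t+\ad T_0$, $\nabla_k=\ad T_k$ for $k=1,2,3$, and
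$$d_Tu=(\nabla_0u,\dots,\nabla_3u),\qquad d_T^*b=-\textstyle\sum_\nu\nabla_\nu b_\nu,\qquad\Delta_T=d_T^*d_T .$$
Let $I_0=1$, and let $I_1,I_2,I_3$ be the left multiplications by the unit quaternions on $\g^4=\mathbb H\otimes\g$:
$$I_1b=(-b_1,b_0,-b_3,b_2),\quad I_2b=(-b_2,b_3,b_0,-b_1),\quad I_3=I_1I_2 .$$
A direct computation gives, for $k=1,2,3$,
\begin{equation}\label{id}
d\mu_k(b)=d_T^*I_kb,\qquad d_T^*I_kd_Tu=[\mu_k(T),u].
\end{equation}
We use the following Banach spaces, with their graph norms:
\begin{align*}
\cE&=\{b\in L^2_w\ :\ d_B^*I_\nu b\in L^1_w\ \text{ for }\nu=0,\dots,3\},\\
\cX&=\{u\in L^\infty\ :\ d_Bu\in\cE\},\qquad\cX_0=\{u\in\cX:u(0)=0\}.
\end{align*}
For $b\in\cE$ one has $\dot b\in L^1_w+L^2_w$. Hence $b$ is $W^{1,1}_{\rm loc}$, bounded, and tends to $0$ at infinity. The operators $I_k$ preserve $\cE$, which carries the weak metric $\int_0^\infty\langle b,b'\rangle dt$ and the constant forms $\Omega_k(b,b')=\int_0^\infty\langle I_kb,b'\rangle dt$.

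Set $\cA=B+\cE$. The pointwise bracket maps $L^2_w\times L^2_w$ to $L^1_w$. By Leibniz' rule, it therefore maps $\cE\times\cX$ to $\cE$ and makes $\cX$ a Banach-Lie algebra. For the same reason, $\mu_k(T)\in L^1_w$ and the bounded operators $d_T:\cX\to\cE$ and $d_T^*I_\nu:\cE\to L^1_w$ are continuous polynomial functions of $T\in\cA$. The next Proposition is proved in the Appendix.

\begin{prop}\label{green}
Let $T\in\cA$.
\begin{enumerate}
\item[(i)] Every bounded $u\in W^{2,1}_{\rm loc}$ with $\Delta_Tu\in L^1_w$ belongs to $\cX$.
\item[(ii)] The map $u\mapsto(u(0),\Delta_Tu)$ is an isomorphism from $\cX$ onto $\g\oplus L^1_w$.
\item[(iii)] For $u\in\cX_0$, both $\|u\|_\infty$ and $\|d_Tu\|_{L^2_w}$ are at most $\|\Delta_Tu\|_{L^1_w}$.
\end{enumerate}
\end{prop}

We write $\Delta_T^{-1}:L^1_w\to\cX_0$ for the inverse, which is analytic in $T$. The bounded solutions of $\Delta_Tu=0$ are called \emph{harmonic}. They form a complement of $\cX_0$ in $\cX$, isomorphic to the Hilbert space $\g$.

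Let $\cN\subset\cA$ be the set of solutions of Nahm's equations. For $T\in\cN$, set
$$H_T=\{b\in L^2_w:\ d_T^*I_\nu b=0\ \text{ for }\nu=0,\dots,3\}\subset\cE .$$
By \eqref{id}, $d_T^*I_\nu^{-1}I_{\nu'}d_T=\delta_{\nu\nu'}\Delta_T$. Consequently
\begin{equation}\label{split}
\cE=H_T\oplus d_T\cX_0\oplus I_1d_T\cX_0\oplus I_2d_T\cX_0\oplus I_3d_T\cX_0 ,
\end{equation}
and the projection on $H_T$ is $\Pi_T=1-\sum_\nu I_\nu d_T\Delta_T^{-1}d_T^*I_\nu^{-1}$. It is analytic in $T$ and commutes with the $I_k$. The sum \eqref{split} is $L^2$-orthogonal, since integration by parts between $\cX_0$ and $\cE$ produces no boundary term. By \eqref{id} and \eqref{split}, the differential of $(\mu_1,\mu_2,\mu_3)$ at $T$ has a bounded right inverse. Thus $\cN$ is an analytic submanifold of $\cA$, with tangent space $H_T\oplus d_T\cX_0$.

Complex coordinates for $I_1$ are $\alpha=T_0+iT_1$ and $\beta=T_2+iT_3$, and we write tangent vectors as $b=(a,c)=(b_0+ib_1,b_2+ib_3)$. With $\nabla_\alpha=\partial_t+\ad\alpha$, one has $\mu_2+i\mu_3=\nabla_\alpha\beta$ and
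\begin{equation}\label{Oc}
(\Omega_2+i\Omega_3)(b,b')=\int_0^\infty\big((a,c')-(a',c)\big)\,dt .
\end{equation}
Let $\cZ=\{T\in\cA:\nabla_\alpha\beta=0\}$. A \emph{gauge transformation} is a $W^{2,1}_{\rm loc}$ path $g:[0,\infty)\to G^\C$. It acts by
$$g\cdot(\alpha,\beta)=(\Ad(g)\alpha-\dot gg^{-1},\ \Ad(g)\beta),$$
and it conjugates $\nabla_\alpha\beta$. It is \emph{real} if it takes values in $G$, and it then conjugates all the $\nabla_\nu$ and all the $\mu_k$. The infinitesimal action of $u$ is $-\db_Tu$, where
$$\db_Tu=(\nabla_\alpha u,[\beta,u])=d_T\Re u+I_1d_T\Im u .$$
For $T\in\cN$, the formal adjoint satisfies $\db_T^*\db_T=\Delta_T$, and $H_T$ is the space of solutions in $L^2_w$ of
\begin{equation}\label{hor}
\db_T^*(a,c)=0,\qquad\nabla_\alpha c=[\beta,a].
\end{equation}
In particular $\db_T$ maps harmonic elements into $H_T$.

The pointwise exponentials of $\cX$, $\cX^\C$ and $\cX_0^\C$ generate connected Banach-Lie groups $\cG$, $\cG^\C$ and $\cG_0^\C$ of bounded gauge transformations. The vector fields $T\mapsto-\db_Tu$ are continuous and affine on $\cA$, so $\cG^\C$ acts holomorphically on $\cA$, and it preserves $\cZ$. Evaluation at $0$ maps $\cG$ onto $G$ and $\cG^\C$ onto $G^\C$.

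\begin{thm}\label{KN}
\begin{enumerate}
\item[(i)] For every $T\in\cZ$, there exists $g\in\cG_0^\C$ such that $g\cdot T\in\cN$.
\item[(ii)] Let $g$ be a bounded gauge transformation with $g(0)\in G$. If $T$ and $g\cdot T$ belong to $\cN$, then $g$ is real.
\end{enumerate}
\end{thm}

\begin{pf}{Theorem \ref{KN}}
(i) Set $f=\mu_1(T)$ and $\|f\|=\|f\|_{L^1_w}$. Let $T^s$ be the integral curve starting at $T$ of the analytic vector field $T'\mapsto I_1d_{T'}\Delta_{T'}^{-1}f$ on $\cA$. Write $\xi_s=\Delta_{T^s}^{-1}f$, and let $V_s=I_1d_{T^s}\xi_s$ be the velocity. Then $T^s=g_s\cdot T$, where $g_s\in\cG_0^\C$ solves $(\partial_sg_s)g_s^{-1}=-i\xi_s$ and $g_0=1$. Thus $T^s\in\cZ$. By \eqref{id}, $\mu_1(T^s)=(1-s)f$. It remains to see that the curve exists up to $s=1$.

By Proposition~\ref{green}, $\|\xi_s\|_\infty\le\|f\|$ and $\|V_s\|_{L^2_w}\le\|f\|$. So $T^s-B$ stays bounded in $L^2_w$ for $s\le1$. By \eqref{id}, the four functions $d_{T^s}^*I_\nu V_s$ are $(1-s)[f,\xi_s]$, $-f$, $0$ and $0$, which are bounded in $L^1_w$. They differ from the $d_B^*I_\nu V_s$ by brackets of components of $T^s-B$ and $V_s$, which are bounded in $L^1_w$ too. Hence $V_s$ is bounded in $\cE$. The curve is therefore Lipschitz in the complete space $\cA$, and it extends to $[0,1]$.

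(ii) Write $g=ke^{i\xi}$ pointwise, and set $T^s=e^{is\xi}\cdot T$. Then $\mu_1(T^0)=\mu_1(T^1)=0$, and $\partial_s\mu_1(T^s)=\Delta_{T^s}\xi$ by \eqref{id}. For every quadruple and every $u$, skew-symmetry gives
\begin{equation}\label{boch}
\tfrac12\partial_t^2|u|^2=|d_Tu|^2-\langle\Delta_Tu,u\rangle .
\end{equation}
Integrating in $s$, we obtain $\frac12\partial_t^2|\xi|^2=\int_0^1|d_{T^s}\xi|^2ds\ge0$. So $|\xi|^2$ is convex and bounded, hence non-increasing. Since it vanishes at $0$, one has $\xi=0$.
\end{pf}

The differential of the holomorphic map $\mu_2+i\mu_3$ has a bounded right inverse at the points of $\cN$, hence at all points of $\cZ$ by (i). So $\cZ$ is a complex submanifold of $\cA$, whose tangent space at $T\in\cN$ is $H_T\oplus\db_T\cX_0^\C$.

\begin{lem}\label{open}
Let $T\in\cN$, and suppose that every $b\in H_T$ is of the form $\db_Tu$ with $u$ bounded. Then $g\mapsto g\cdot T$ is a submersion from $\cG^\C$ to $\cZ$. In particular $\cG^\C\cdot T$ is open in $\cZ$.
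\end{lem}

\begin{pf}{Lemma \ref{open}}
Such a $u$ is $W^{2,1}_{\rm loc}$ and satisfies $\Delta_Tu=\db_T^*b=0$, so it belongs to $\cX^\C$. Hence the differential at the identity is onto. Its kernel is a closed subspace of the Hilbert space of harmonic elements, so it is complemented in $\cX^\C$. One concludes by equivariance.
\end{pf}

\section{Hyperk\"ahler structure on the complex orbit $\Ob^\C$}\label{orbit}

We now apply the previous section to the model solutions of \cite{Kro1}, \cite{Kro2} and \cite{Biq}, taken with values in $\Der(\g)$.

\begin{defe}{\rm
A derivation $D\in\Der(\g)^\C$ is \emph{admissible} if $D=S+N$ with $S=\tau_2+i\tau_3$ and $N=\sigma_2+i\sigma_3$, where $\tau_2,\tau_3,\sigma_1,\sigma_2,\sigma_3\in\Der(\g)$ satisfy
$$[\tau_2,\tau_3]=0,\qquad[\tau_k,\sigma_l]=0,\qquad[\sigma_1,\sigma_2]=\sigma_3\ \text{ and cyclically},$$
and where either $N=0$ or $S$ has closed range.}
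\end{defe}

Every real derivation is admissible, with $\tau_2=D$ and the other terms zero. So is every normal derivation.

\begin{thm}\label{main}
For every admissible $D$, the orbit $\Ob_D^\C$ carries a $G$-invariant real-analytic hyperk\"ahler structure compatible with $\omega^\C$. The metric has a Levi-Civita connection, for which $I_1,I_2,I_3$ are parallel. It is strong if and only if $D$ has closed range.

For every real $D$, this structure extends the K\"ahler structure of $\Ob_D$ and is invariant under the automorphisms $e^{sD}$. Moreover $\omega_1=dd^c\Phi$ for the $G$-invariant function
$$\Phi(y)=\frac12\int_0^\infty\big(|T_1|^2+|T_3|^2\big)\,dt,$$
where $T$ is any solution of Nahm's equations in $\cG^\C\cdot(0,0,D,0)$ with $T_2(0)+iT_3(0)=y$.
\end{thm}

Here $d^c\Phi=-d\Phi\circ I_1$. The $I_k$ being parallel and analytic, they are integrable by \cite{Bel}.

Set $r=1+t$ and $h=i\sigma_1$, and take for $B$ the solution of Nahm's equations given by
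$$\alpha_B=h/r,\qquad\beta_B=S+N/r .$$
The $\sigma_k$ define a unitary representation of $\mathfrak{su}(2)$ on $\g^\C$ by bounded operators. It is therefore a finite sum of isotypic components, of spins $l\in\frac12\mathbb N$. On the component of spin $l$, the eigenvalues of $h$ are $-l,\dots,l$, and
$$[h,N]=N,\qquad N^*N=(l-h)(l+h+1).$$
In particular $N$ is nilpotent. We need two Lemmas.

\begin{lem}\label{A}
Every $b\in H_B$ is of the form $\db_Bu$ with $u$ bounded.
\end{lem}

\begin{pf}{Lemma \ref{A}}
Equations \eqref{hor} read $\dot a=ha/r+\beta_B^*c$ and $\dot c=\beta_Ba-hc/r$.

Suppose first that $N=0$, so that $h=0$. Then $\ddot a=|S|^2a$, that is, $a$ is harmonic. By Proposition~\ref{green}, $a=e^{-t|S|}a(0)$. By \eqref{LP}, $a(0)=-|S|x$ for some $x\in\g^\C$. The function $u=e^{-t|S|}x$ satisfies $\dot u=a$. The difference $c-Su$ is constant and tends to $0$, so $b=\db_Bu$.

Suppose now that $S$ has closed range. The subspaces $\ker S$ and $(\ker S)^\perp$ reduce all the operators involved. On $(\ker S)^\perp$ the normal operator $S$ is invertible. Since $N$ is nilpotent and commutes with $S$, the operator $\beta_B(t)$ has an inverse there, bounded uniformly in $t$. As $\beta_B$ commutes with $\nabla_{\alpha_B}$, the function $u=\beta_B^{-1}c$ satisfies $\db_Bu=b$.

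On the part of spin $l$ of $\ker S$, the equations are
$$r\,\dot b=Mb,\qquad M=\begin{pmatrix}h&N^*\\N&-h\end{pmatrix}.$$
Let $e_{-l},\dots,e_l$ be an orthonormal weight basis of an irreducible summand. On the plane spanned by $(e_m,0)$ and $(0,e_{m+1})$, the operator $M$ has trace $-1$ and determinant $-l(l+1)$. On $(e_l,0)$ and $(0,e_{-l})$ it acts by $l$. So its eigenvalues are $l$ and $-l-1$, and the eigenvectors for $-l-1$ are the vectors $((h-l)x,Nx)$. Since $b$ tends to $0$, it follows that $b=r^{-l-1}((h-l)x,Nx)=\db_B(r^{-l}x)$ for some $x$.
\end{pf}

\begin{lem}\label{Bl}
\begin{enumerate}
\item[(i)] Every $x\in\ker D$ is the value at $0$ of some $u\in\cX^\C$ with $\db_Bu=0$.
\item[(ii)] Every $z\in Z$ is the value at $0$ of a bounded gauge transformation $\tilde z$ fixing $B$.
\end{enumerate}
\end{lem}

\begin{pf}{Lemma \ref{Bl}}
(i) One has $S^nx=(-N)^nx=0$ for large $n$. Since $S$ is normal, $Sx=0$, and then $Nx=0$. The eigenvalues of $h$ on $\ker N$ are non-negative, so $u=r^{-h}x$ is bounded. It satisfies $\db_Bu=0$, hence is harmonic.

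(ii) A bounded operator commuting with the sum of a normal operator and a nilpotent operator which commute with each other commutes with both of them \cite{Dun}. So $\Ad(z)$ commutes with $S$ and $N$ on $\g^\C$. As the center is trivial, $\Ad(z)S=S$ and $\Ad(z)N=N$. Let $\tilde z(t)$ be the image of $z$ under the automorphism of $G^\C$ with differential $r^{-h}$. Then $\Ad(\tilde z)\beta_B=\beta_B$ and
$$\dot{\tilde z}\tilde z^{-1}=\Ad(\tilde z)\alpha_B-\alpha_B=r^{-1-h}\eta,\qquad\eta=\Ad(z)h-h\in\g^\C .$$
Thus $\tilde z$ fixes $B$. From $[h,N]=N$ we get $N\eta=0$. From $-2h=[N,\sigma_2-i\sigma_3]$ we get $\eta\in N\g^\C$. The eigenvalues of $h$ on $\ker N\cap N\g^\C$ are at least $\frac12$. So $|\dot{\tilde z}\tilde z^{-1}|\le r^{-3/2}|\eta|$, and $\tilde z$ is bounded.
\end{pf}

\begin{pf}{Theorem \ref{main}}
By Lemmas~\ref{open} and \ref{A}, the orbit $\cU=\cG^\C\cdot B$ is open in $\cZ$. The map
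$$q:\cU\to\Ob_D^\C,\qquad q(T)=\beta(0),$$
satisfies $q(g\cdot B)=\Ad(g(0))D$. Using local sections of $\cG^\C\to\cU$, one sees that it is holomorphic and onto, with surjective differential. By Lemma~\ref{Bl}(i), the kernel of $dq$ at $B$ is $\db_B\cX_0^\C$. By equivariance, it is $\db_T\cX_0^\C$ at every $T\in\cU$.

Let $p$ be the restriction of $q$ to $\cN\cap\cU$. It is onto by Theorem~\ref{KN}(i). At each point $T$, its differential has kernel $d_T\cX_0$ and induces an isomorphism from $H_T$ onto $T_{p(T)}\Ob_D^\C$. So $p$ is an analytic submersion. Suppose that $T=g\cdot B$ and $T'=g'\cdot B$ have the same image under $p$. Then $z=g'(0)^{-1}g(0)$ belongs to $Z$. The gauge transformation $g'\tilde zg^{-1}$ is bounded, equals $1$ at $0$, and takes $T$ to $T'$. By Theorem~\ref{KN}(ii) it is real. Therefore
\begin{equation}\label{fibres}
p(T)=p(T')\iff T'=k\cdot T\text{ for a real gauge transformation $k$ with }k(0)=1 .
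\end{equation}
Such a $k$ maps $H_T$ onto $H_{T'}$. It preserves the $L^2$ metric, the $I_k$ and the value $dp(b)=c(0)$. Hence the metric and the operators $I_k$ of $H_T$ define a metric $\gm$ and operators $I_k$ on $\Ob^\C_D$. They are analytic because $\Pi_T$ is, and $G$-invariant because $\cG$ preserves the whole construction. By the orthogonality of \eqref{split}, $p^*\omega_k$ is the restriction of the constant form $\Omega_k$. So $\omega_k$ is closed.

Since $q$ is holomorphic, $I_1$ is the complex structure of the orbit. Let $T\in\cN\cap\cU$ and $y=p(T)$, and let $u,v\in\cX^\C$ be harmonic. Then $-\db_Tu$ belongs to $H_T$ and projects to $X^{u(0)}$. By \eqref{Oc} and $\nabla_\alpha\beta=0$,
$$(\omega_2+i\omega_3)(X^{u(0)},X^{v(0)})=\int_0^\infty\partial_t\big(u,[\beta,v]\big)\,dt=\big([y,u(0)],v(0)\big),$$
because $[\beta,v]$ tends to $0$. This proves the compatibility with $\omega^\C$, and with it the criterion for $\gm$ to be strong.

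For vector fields $X,Y$ with lifts $\tilde X(T),\tilde Y(T)\in H_T$, evaluate $dp\big(\Pi_T\,d\tilde Y(\tilde X)\big)$ along a local section of $p$. This defines a connection locally. It is torsion-free because $[\tilde X,\tilde Y]$ projects to $[X,Y]$. It preserves $\gm$ and the $I_k$ because $\Pi_T$ is an orthogonal projection commuting with the $I_k$. By Koszul's formula it does not depend on the section.

Let now $D$ be real, so that $B=(0,0,D,0)$. The automorphisms $e^{sD}$ fix $B$, hence preserve the structure. For $u\in\m$, the lift of $-X^u$ to $H_B$ is
$$b_u=d_B(e^{-t|D|}u)=e^{-t|D|}(-|D|u,\,0,\,Du,\,0).$$
One has $\int_0^\infty|b_u|^2dt=\langle|D|u,u\rangle$ and $I_2b_u=b_{ju}$. So the structure extends that of $\Ob_D$.

Finally, $\Phi$ is well defined by \eqref{fibres}. The $1$-form $\theta(b)=\int_0^\infty(\langle T_1,b_0\rangle+\langle T_3,b_2\rangle)dt$ on $\cA$ satisfies $d\theta=-\Omega_1$. For $T\in\cN$ and $u\in\cX_0$, one has $\theta(d_Tu)=-\int\langle\mu_1(T),u\rangle dt=0$. On $H_T$, the form $\theta$ agrees with $d\Phi\circ I_1$. Hence $\theta$ restricts to $-p^*d^c\Phi$, and $\omega_1=dd^c\Phi$.
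\end{pf}

\begin{rem}{\rm
In finite dimension, every element of $\g^\C$ is conjugate to an admissible one by the Jacobson-Morozov theorem. For $\g=\mathfrak u_2$, let $D$ be a bounded operator similar either to a normal operator or to a finite direct sum of Jordan blocks taken with arbitrary multiplicities. Then $[D,\cdot]$ is admissible for an equivalent scalar product on the underlying Hilbert space. So $\Ob_D^\C$ carries a compatible hyperk\"ahler structure, invariant under the group $\mathrm U_2$ of that scalar product.}
\end{rem}

\section{Uniqueness and completeness}\label{uc}

In this section and the next one, $D$ is real and $B=(0,0,D,0)$. The first Theorem is in the spirit of the uniqueness of circle-invariant hyperk\"ahler metrics on cotangent bundles (\cite{Fei}, \cite{Kal}), but is stated on the complex orbit.

\begin{thm}\label{unique}
The structure of Theorem~\ref{main} is the only real-analytic hyperk\"ahler structure on $\Ob_D^\C$ which is compatible with $\omega^\C$, extends the K\"ahler structure of $\Ob_D$, and is invariant under $G$ and under the $e^{sD}$. If $\k$ contains a Cartan subalgebra of $\g$, invariance under the $e^{sD}$ need not be assumed.
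\end{thm}

The last hypothesis holds in finite dimension and for Hermitian-symmetric orbits. The formulas of \cite{Tum3} being analytic, they describe our structure in the symmetric case, up to the normalizing factor.

\begin{pf}{Theorem \ref{unique}}
Let $(\gm',I_2')$ be a second such structure. We use the holomorphic chart $z\mapsto\Ad(e^z)D$, where $z=x+iy\in\m\oplus i\m$. In this chart $K$ and $e^{sD}$ act linearly. At $z=0$, both $I_2$ and $I_2'$ equal $j$ on $\m$ and anticommute with $i$, so they agree. Suppose that $I_2'\ne I_2$. By analyticity and connectedness, the Taylor series of $I_2'-I_2$ has a first non-zero term $E$, of degree $n\ge1$. The first term of $\gm'-\gm$ is then $\gamma=\omega_2(\cdot,E\,\cdot)\ne0$, with $\omega_2$ taken at $0$. The equality $I_2'^2=I_2^2$ shows that $E$ anticommutes with $I_2(0)$. Hence
\begin{equation}\label{anti}
\gamma(ju,jv)=-\gamma(u,v),\qquad u,v\in\m .
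\end{equation}

For $u\in\m$, the vector field $X^u$ is $u+O(|z|)$ in the chart, and it preserves $\gm'-\gm$. So $\partial_u\gamma=0$, and $\gamma$ depends on $y$ only. The form $\eta=\gamma(i\cdot,\cdot)$ is the first term of $\omega_1'-\omega_1$, hence is closed. Let $u,v,w\in\m$. The equation $d\eta(iw,u,v)=0$ gives $\partial_{iw}\eta(u,v)=0$, so $\eta(u,v)=0$ by homogeneity. Thus $\gamma$ is determined by the symmetric forms $A_y=\gamma|_{\m\times\m}$. The equation $d\eta(iw,iv,u)=0$ shows that the derivative of $A_y(u,v)$ in the direction $w$ is symmetric in $u,v,w$. So $A$ is the Hessian of the homogeneous polynomial
$$\phi(y)=\frac{A_y(y,y)}{(n+1)(n+2)} .$$

By \eqref{anti}, $\phi$ is pluriharmonic on the complex Hilbert space $(\m,j)$. Hence $\phi=\Re F$ for a unique holomorphic homogeneous polynomial $F$ of degree $n+2$. Like $\phi$, it is invariant under $e^{sD}=e^{sj|D|}$. The entire function $s\mapsto F(e^{sj|D|}y)$ is constant on $\R$, hence on $\C$. So $F(y)=F(e^{-t|D|}y)$ for all $t>0$. The right-hand side tends to $F(0)=0$ because $|D|$ is injective on $\m$. Therefore $\gamma=0$, a contradiction.

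Suppose that $\k$ contains a Cartan subalgebra $\mathfrak h$. By \cite{Sch}, $\g^\C$ is the Hilbert sum of $\mathfrak h^\C$ and of one-dimensional root spaces, and finitely many pairs of opposite root spaces generate a finite-dimensional semi-simple subalgebra. The derivation $D$ preserves each root space, so it acts on such a subalgebra as an element of $\mathfrak h$. The $K$-invariance of $\phi$ thus gives $\phi(e^{sD}y)=\phi(y)$ for a dense set of $y$, hence for all $y$. This is all that was used.
\end{pf}

\begin{thm}\label{complete}
If $D$ has closed range, then $\Ob_D^\C$ is complete for the Riemannian distance of $\gm$.
\end{thm}

\begin{pf}{Theorem \ref{complete}}
It suffices to show that a piecewise $C^1$ path $y(s)$, $0\le s<1$, of finite length converges. The letter $C$ denotes constants independent of $s$. Since $|d\Phi(b)|\le\sqrt{2\Phi}\,\|b\|_{L^2}$ for $b\in H_T$, the potential $\Phi$ is bounded along the path.

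Let $T\in p^{-1}(y(s))$. The norm $\|\ad T_2(t)\|$ tends to $\|D\|$ at infinity, and it is invariant under real gauge transformations. In a real gauge where $T_0=0$, one has $\dot T_2=[T_1,T_3]$. So $\|\ad T_2\|\le\|D\|+C\Phi\le C$ for all $t$. The two other Nahm equations show that $e=|T_1|^2+|T_3|^2$ satisfies $|\dot e|\le2\|\ad T_2\|\,e$. Hence $e\le\int|\dot e|\le C$. The three operators $\ad T_k$ are thus uniformly bounded. For $b\in H_T$, the equations $d_T^*I_\nu b=0$ then give $|\partial_t|b|^2|\le C|b|^2$, whence $|b(0)|^2\le C\|b\|_{L^2}^2$. It follows that $\int|\dot y|\,ds<\infty$, for the norm of $\g^\C$.

Let $\epsilon>0$ be a lower bound for $|D|$ on $\m$. By Mostow's decomposition, $y(s)=\Ad(g)D$ with $g=ke^{i\xi}$, $k\in G$ and $\xi\in\m$. Since $\ad(i\xi)$ is self-adjoint,
$$|\Im y|=\Big|\frac{\sinh\ad(i\xi)}{\ad(i\xi)}\,D\xi\Big|\ge|D\xi|\ge\epsilon|\xi| .$$
So $\|\Ad(g)^{\pm1}\|\le C$. The solution $u(s)$ of minimal norm of $[u,y]=\dot y$ therefore satisfies $|u|\le C|\dot y|$. It is piecewise continuous, because the kernels of the operators $\ad y$ form a subbundle. The path in $G^\C$ defined by $\dot\gamma\gamma^{-1}=u$ and $\gamma(0)=1$ has finite length, so it converges. Hence so does $y(s)=\Ad(\gamma(s))y(0)$.
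\end{pf}

\section{From the complex orbit $\Ob^\C$ to the cotangent space $T'\Ob$}\label{cotsec}

We now describe $\Ob_D^\C$ in the complex structure $I_2$. Let $T'\Ob_D$ be the holomorphic cotangent bundle of $(\Ob_D,j)$, with its tautological $1$-form $\lambda$ and Liouville's form $\omega_L=-d\lambda$. The bundle map
$$\flat:T\Ob_D\to T'\Ob_D,\qquad\flat V=\gm_\Ob(V,\cdot)+i\,\gm_\Ob(jV,\cdot),$$
is injective, with dense range in each fiber. It is an isomorphism if and only if $D$ has closed range.

\begin{thm}\label{cot}
There is a $G$-equivariant analytic diffeomorphism $\Upsilon:\Ob_D^\C\to T\Ob_D$, restricting on $\Ob_D$ to the zero section, such that $\flat\circ\Upsilon$ is holomorphic for $I_2$ and
$$(\flat\circ\Upsilon)^*\omega_L=\omega_3+i\omega_1 .$$
The space $T'\Ob_D$ carries a hyperk\"ahler structure compatible with $\omega_L$, whose metric restricts to $\gm_\Ob$ on the zero section, if and only if $D$ has closed range. In that case $\flat\circ\Upsilon$ provides one which is $G$-invariant, strong and complete.
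\end{thm}

We first check that the orbit accounts for all the solutions of Nahm's equations in $\cA$.

\begin{lem}\label{tail}
One has $\cN\subset\cU$.
\end{lem}

\begin{pf}{Lemma \ref{tail}}
Let $T\in\cN$. As $B$ is constant, the translates $T^L=T(\cdot+L)$ form a continuous path in $\cN$, which tends to $B$ as $L\to\infty$. Choose $L$ such that $T^L\in\cU$, and let $b=(a,c)\in H_T$. The translate of $b$ is tangent to $\cU$ at $T^L$, so $b=\db_Tu$ on $[L,\infty)$ for a bounded $u$. Extend $u$ to $[0,L]$ by solving $\nabla_\alpha u=a$. By \eqref{hor}, $c-[\beta,u]$ is annihilated by $\nabla_\alpha$. It vanishes on $[L,\infty)$, hence everywhere. By Lemma~\ref{open}, the $\cG^\C$-orbit of every point of $\cN$ is therefore open in $\cZ$. So the connected path $(T^L)_{0\le L\le\infty}$ lies in a single orbit.
\end{pf}

Section~\ref{nahm} is invariant under cyclic permutation of the indices $1,2,3$. For the rest of this section we use it in the complex structure $I_2$. Thus $\alpha=T_0+iT_2$ and $\beta=T_3+iT_1$. The set $\cZ$, the operator $\db_T$ and the action of complex gauge transformations now refer to these coordinates, and \eqref{Oc} is the expression of $\Omega_3+i\Omega_1$. One has $\alpha_B=\Lambda:=iD$ and $\beta_B=0$. The conditions defining $\cE$ become $(\partial_t-\Lambda)a\in L^1_w$ and $(\partial_t+\Lambda)c\in L^1_w$. So $\cA$ is the product of an affine space $\cA'$ of functions $\alpha$ and of a vector space of functions $\beta$. Let $\cG'$ be the Banach-Lie group generated by the exponentials of
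$$\cX'=\{u\in\cX^\C:u(0)\in\g\}.$$
It contains $\cG$ and $\cG_0^\C$.

\begin{lem}\label{trans}
The group $\cG'$ acts transitively on $\cA'$, and the orbit map is a submersion.
\end{lem}

\begin{pf}{Lemma \ref{trans}}
By Theorem~\ref{KN}(i), each orbit contains some $\alpha$ such that $T=(\alpha,0)\in\cN$. Let $a$ be tangent to $\cA'$ at $\alpha$. We show that $a\in\nabla_\alpha\cX'$. After subtracting an element of $\nabla_\alpha\cX_0^\C$, we may assume that $\db_T^*(a,0)=0$. In a real gauge where $T_0=0$, the function $T_2$ is constant and $\dot a=\Lambda'a$, where $\Lambda'=i\ad T_2$. By \eqref{LP}, $a=e^{t\Lambda'}\Lambda'x$ with $x$ in the negative spectral subspace of $\Lambda'$. Complex conjugation anticommutes with $\Lambda'$. So
$$u=\tfrac12\big(e^{t\Lambda'}x+e^{-t\Lambda'}\bar x\big)$$
is real and bounded, and $(\partial_t+\Lambda')u=a$. Back in the initial gauge, $u$ is real and harmonic, hence belongs to $\cX$.

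The differential of the orbit map is thus onto, and its kernel is complemented as in Lemma~\ref{open}. So all orbits are open in the connected space $\cA'$.
\end{pf}

\begin{pf}{Theorem \ref{cot}}
The map $v\mapsto v+i\,jv$ identifies $\m$ with the positive spectral subspace of $\Lambda$. By \eqref{LP}, the fiber of $\cZ\to\cA'$ over $\alpha_B$ consists of the functions
$$\beta_v=e^{-t\Lambda}(|D|v+iDv),\qquad v\in\m,$$
and $v\mapsto\beta_v$ is an isomorphism onto this fiber. By Lemma~\ref{trans}, the map $(g,v)\mapsto g\cdot(\alpha_B,\beta_v)$ is a surjective submersion from $\cG'\times\m$ to $\cZ$.

For $T,T'\in\cZ$, write $T\approx T'$ if $T'=\gamma\cdot T$ for a bounded gauge transformation $\gamma$ with $\gamma(0)=1$. We claim that
\begin{equation}\label{equiv}
g\cdot(\alpha_B,\beta_v)\approx g'\cdot(\alpha_B,\beta_{v'})\iff[g(0),v]=[g'(0),v']\ \text{ in }\ G\times_K\m=T\Ob_D .
\end{equation}
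Suppose that $\gamma$ realizes the left-hand side. Then $k=g'^{-1}\gamma g$ is bounded, fixes $B=(\alpha_B,0)$, and $k(0)\in G$. It is real by Theorem~\ref{KN}(ii), so the equation $k\cdot B=B$ means that it is a constant element of $K$. Then $v'=\Ad(k)v$, which gives the right-hand side. Conversely, given such a $k\in K$, take $\gamma=g'kg^{-1}$.

We thus obtain a surjective analytic map $q':\cZ\to T\Ob_D$ with surjective differential, whose fibers are the classes of $\approx$. Its restriction $p'$ to $\cN$ is onto by Theorem~\ref{KN}(i). Since $dq'$ vanishes on $\db_T\cX_0^\C$, it maps the Hilbert space $H_T$ onto the tangent space, so $p'$ is a submersion. By Theorem~\ref{KN}(ii), Lemma~\ref{tail} and \eqref{fibres}, the surjective submersions $p$ and $p'$ of $\cN$ have the same fibers. Hence $p'=\Upsilon\circ p$ for an analytic diffeomorphism $\Upsilon$. It is $G$-equivariant, and it maps $D$ to the zero vector at $D$.

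Consider the gauge-invariant $1$-form $\vartheta(a,c)=\int_0^\infty(\beta,a)\,dt$ on $\cA$. By \eqref{Oc}, $d\vartheta=-(\Omega_3+i\Omega_1)$. At $(\alpha_B,\beta_v)$, it vanishes on the vectors $(0,\beta_{v'})$. On the vector generated by $u\in\cX'$, its value is
$$-\int_0^\infty(\beta_v,\nabla_\alpha u)\,dt=(\beta_v(0),u(0))=(\flat X^v)(X^{u(0)}).$$
So the restriction of $\vartheta$ to $\cZ$ is $(\flat\circ q')^*\lambda$. Restricting to $\cN$ and differentiating, we get $\Psi^*\omega_L=\omega_3+i\omega_1$ for $\Psi=\flat\circ\Upsilon$. The form $\omega_3+i\omega_1$ is complex bilinear for $I_2$. Hence $\omega_L(d\Psi(I_2X)-i\,d\Psi(X),d\Psi(Y))=0$ for all $X,Y$. As $d\Psi$ has dense range, $\Psi$ is holomorphic.

If $D$ has closed range, $\Psi$ is a diffeomorphism, and it transports $(\gm,I_2,I_3,I_1)$ to the required structure. Conversely, $\omega_L$ is always strong, so any hyperk\"ahler metric compatible with it is strong, and so is its restriction to the zero section. If this restriction is $\gm_\Ob$, then $|D|$ is bounded below on $\m$.
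\end{pf}

\section{A complex orbit with no invariant hyperk\"ahler structure}\label{ce}

In this section $\g=\mathfrak u_2$ is the algebra associated with the Hilbert space $\bigoplus_{n\ge2}\C^n$, and $J_n=\sum_{k<n}E_{k,k+1}$ is the nilpotent Jordan block of size $n$. The operator
$$D=\bigoplus_{n\ge2}2^{-n}J_n$$
is Hilbert-Schmidt, so that $\Ob_D^\C$ is an ordinary (co)adjoint orbit of $\mathrm{GL}_2$.

\begin{thm}\label{counter}
The orbit $\Ob_D^\C$ carries no $\mathrm U_2$-invariant hyperk\"ahler structure, even weak, compatible with $\omega^\C$.
\end{thm}

\begin{pf}{Theorem \ref{counter}}
Suppose that there is one. At the point $D$, write $\gm(X^u,X^v)=\Re\langle Pu,v\rangle$, where $P\ge0$ is a bounded complex linear operator on $\g^\C$. Set $A=\ad D$. For $v$ in the unit ball, the supremum of $\gm(X^u,X^v)$ is $|Pu|$, and that of $\omega_2(X^u,X^v)$ is $|Au|$. Let $C$ be the norm of $I_2$ on $\g^\C/\ker A$. Since $\gm=\omega_2(\cdot,I_2\cdot)$, one has $C^{-2}A^*A\le P^2\le C^2A^*A$. The square root being operator monotone,
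\begin{equation}\label{comp}
C^{-1}|A|\le P\le C|A| .
\end{equation}

The form $\omega_1$ is closed and invariant, so $(x,y)\mapsto\omega_1(X^x,X^y)$ is a $2$-cocycle on $\g$. By Whitehead's lemma, its restriction to the block $\mathfrak{su}(n)$ is a linear function of $[x,y]$. For $u=x+iy\in\mathfrak{sl}(n,\C)$, one has $u^*=-x+iy$, hence
$$\langle Pu^*,u^*\rangle-\langle Pu,u\rangle=4\,\omega_1(X^x,X^y),\qquad[u,u^*]=2i[x,y].$$
So the difference on the left depends only on $[u,u^*]$. The matrices $J_n$ and $E_{1n}$ commute with $D$, hence are annihilated by $P$, and
$$[J_n,J_n^*]=E_{11}-E_{nn}=[E_{1n},E_{1n}^*].$$
It follows that $\langle PJ_n^*,J_n^*\rangle=\langle PE_{n1},E_{n1}\rangle$. The block $\mathfrak{gl}(n,\C)$ reduces $A$, which acts there as $2^{-n}A_n$ with $A_n=\ad J_n$. Since $\|A_n\|\le2$, inequality \eqref{comp} gives
\begin{equation}\label{bound}
\langle|A_n|J_n^*,J_n^*\rangle\le2C^2\qquad\text{for all }n .
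\end{equation}

Now $A_nE_{k+1,k}=E_{kk}-E_{k+1,k+1}$. The operator $A_n^*A_n$ preserves the span of the $E_{k+1,k}$, and acts on it by the tridiagonal matrix with entries $-1,2,-1$. With $\theta_m=\frac{\pi m}{2n}$ for $0<m<n$, the eigenvalues of this matrix are $4\sin^2\theta_m$, and its unit eigenvectors are $\big(\sqrt{2/n}\,\sin2k\theta_m\big)_k$. For odd $m$, the scalar product of this eigenvector with $J_n^*=(1,\dots,1)$ is $\sqrt{2/n}\,\cot\theta_m$. Therefore
$$\langle|A_n|J_n^*,J_n^*\rangle\ \ge\ \frac4n\sum_{m\text{ odd},\ m\le n/2}\frac{\cos^2\theta_m}{\sin\theta_m}\ \ge\ \frac4\pi\sum_{m\text{ odd},\ m\le n/2}\frac1m .$$
The last sum is unbounded, which contradicts \eqref{bound}.
\end{pf}

\appendix
\section{The Dirichlet problem on the half-line}

\begin{pf}{Proposition \ref{green}}
Let $u\in W^{2,1}_{\rm loc}$ and $f=\Delta_Tu$. Apply \eqref{boch} to the function $(|u|^2+\epsilon^2)^{1/2}$, whose first derivative is at most $|\nabla_0u|$ in absolute value, and let $\epsilon$ tend to $0$. This gives, in the sense of distributions,
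\begin{equation}\label{kato}
\partial_t^2|u|\ge-|f| .
\end{equation}

Suppose that $u$ is bounded and $f\in L^1_w$, and set
$$\psi(t)=\tfrac12|u(t)|^2+\int_t^\infty(s-t)\langle f(s),u(s)\rangle\,ds .$$
This function is bounded, and $\ddot\psi=|d_Tu|^2$ by \eqref{boch}. It is thus convex and non-increasing, $\dot\psi$ tends to $0$, and $\psi(\infty)\ge0$. Therefore
\begin{equation}\label{energy}
\begin{aligned}
\|d_Tu\|_{L^2_w}^2&=\psi(0)-\psi(\infty)-\dot\psi(0)\\
&\le\tfrac12|u(0)|^2-\langle\dot u(0),u(0)\rangle+\int_0^\infty(1+t)\langle f,u\rangle\,dt .
\end{aligned}
\end{equation}
With $b=T-B$, one has $d_Bu=d_Tu-[b,u]\in L^2_w$, and
$$\Delta_Bu=f-[d_B^*b,u]+\textstyle\sum_\nu\big[b_\nu,(d_Bu)_\nu+(d_Tu)_\nu\big]\in L^1_w .$$
Moreover $d_B^*I_kd_Bu=0$ by \eqref{id}. Hence $u\in\cX$, which proves (i).

If $f=0$ and $u(0)=0$, then $|u|$ is convex by \eqref{kato}, bounded, and zero at $0$. So $u=0$, and the map in (ii) is injective. To show that it is onto, we may subtract a smooth compactly supported function, and so look for a solution with $u(0)=0$.

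Let $f\in L^1_w$. The function $T$ is bounded and $|\partial_t|u||\le|\nabla_0u|$. By Poincar\'e's inequality, the form $\int_0^L|d_Tu|^2dt$ is therefore coercive on $H^1_0([0,L],\g)$. The Lax-Milgram theorem gives $u_L\in W^{2,1}([0,L],\g)$, vanishing at $0$ and $L$, with $\Delta_Tu_L=f$. The Green function of $-\partial_t^2$ on $[0,L]$ is at most $\min(t,s)$. Hence \eqref{kato} yields
$$|u_L(t)|\le\int_0^Ls\,|f(s)|\,ds\le\|f\|_{L^1_w}.$$
For $L'>L$, the function $|u_L-u_{L'}|$ is convex on $[0,L]$ and vanishes at $0$. It is therefore at most $\frac tL\|f\|_{L^1_w}$. So $u_L$ converges uniformly on compact sets as $L\to\infty$, and, by the equation, in $W^{2,1}_{\rm loc}$. The limit $u$ satisfies $u(0)=0$, $\Delta_Tu=f$ and $\|u\|_\infty\le\|f\|_{L^1_w}$. It belongs to $\cX_0$ by (i). Assertion (ii) now follows from the open mapping theorem, and \eqref{energy} gives the second bound in (iii).
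\end{pf}

\end{document}
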